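\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[$p$-adic Arithmetic in $\C(t)$]{Interpretation of Presburger Arithmetic and of Countable $p$-adic Structures in $\C(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a curve over an algebraically closed field of characteristic zero, for example $\C(t)$. We prove that $K$ interprets every countable structure that is interpretable without parameters in a field $\Q_p$. In particular, $K$ interprets Presburger arithmetic, and it interprets the rings $\Z/p^n\Z$ uniformly in $n$. This strengthens the recent theorem that $\C(t)$ has the strict order property. It does not settle whether the theory of $\C(t)$ is decidable.
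\end{abstract}

\maketitle

\section{Definitions and Preliminaries}

A structure $K$ \emph{interprets} a structure $\mathfrak M$ if there is a surjection from a definable subset of some $K^n$ onto $\mathfrak M$ under which equality and the basic relations of $\mathfrak M$ pull back to definable sets. Our languages are finite, operations are identified with their graphs, and definitions may use parameters unless we say otherwise. The usual way to prove that a field is undecidable is to interpret enough arithmetic in it. This has been done for $\R(t)$ (see~\cite{Denef}), for $\C(t_1,t_2)$~\cite{KR}, and for all function fields of positive characteristic~\cite{ES}. The case of $\C(t)$ is a long-standing open problem.

Throughout, $k$ is an algebraically closed field of characteristic zero and $K$ is the function field of a curve over $k$. The constants are existentially definable in $K$ (see~\cite{Duret}). Indeed, if the curve $x^N+y^N=1$ has larger genus than $K$, then all of its $K$-points are constant. Elliptic curves supply a little more.

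\medskip
\noindent\textbf{Example:} Let $E$ be an elliptic curve over $k$ with $\End(E)=\Z$. The field $k(E)$ is a quadratic extension of $k(t)$, so $k(t)$ interprets the group
\[
E(k(E))/E(k)\cong\End(E)=(\Z,+).
\]
This construction goes back to Denef~\cite{Denef}. Neither the order nor the multiplication of $\Z$ is known to be definable on this group.
\medskip

The problem is therefore to find arithmetic in $K$ that goes beyond addition.

\begin{question}\label{Qmain}
How much arithmetic does $K$ interpret? Does it interpret $(\Z,+,\cdot)$?
\end{question}

Scanlon~\cite{Scanlon} interpreted the groups $\Hom(E,E')$ in $\C(t)$ uniformly in the elliptic curves $E$ and $E'$. He also showed that one natural candidate for a source of undecidability, the field $\C$ with a predicate for the singular moduli, is stable and decidable. Dembner and Franklin~\cite{DF}, and independently Conant, Freitag, Terry and Ye~\cite{CFTY}, then proved that $\C(t)$ has the strict order property. They used the preorder given by isogenies of elliptic curves that respect a marked torsion point. To our knowledge it has remained unknown whether $\C(t)$ interprets Presburger arithmetic $(\N,+,<)$.

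We do not answer the second half of Question~\ref{Qmain}. Our two theorems address the first half. Fix a prime $p$, and let $\cP_p$ be the set of finite subgroups of $(\Q_p/\Z_p)^3$ that can be generated by two elements, ordered by inclusion.

\begin{thm}\label{T1}
The field $K$ interprets $\cP_p$. More precisely, $\cP_p$ is the partial order associated to an existentially definable preorder on an existentially definable set.
\end{thm}

\begin{thm}\label{T2}
The field $K$ interprets every countable structure that is interpretable in the field $\Q_p$ without parameters.
\end{thm}

Theorem~\ref{T2} applies to the ordered value group of $\Q_p$, so $K$ interprets $(\N,+,<)$. It applies to the lattices in $\Q_p^m$ with inclusion and homothety, and so to the Bruhat--Tits building of $\mathrm{PGL}_m(\Q_p)$ for every $m$. It also applies to the structure
\[
\cZ_p=\{(n,r): n\geq 1,\ r\in\Z/p^n\Z\},
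\]
whose basic relations are addition and multiplication within each \emph{level} $n$, and reduction from level $n$ to any level $m\leq n$. Thus a single formula multiplies modulo $p^n$ for all $n$ at once.

Neither hypothesis of Theorem~\ref{T2} can be dropped. The field $K=\overline{\Q}(t)$ interprets only countable structures, and only countably many of them. With a parameter $a\in\Z_p$ one can add to $\cZ_p$ a predicate for the reductions of $a$, and the resulting structures are pairwise non-isomorphic.

The proofs rest on the following three results.

\begin{thm}[Oort--Ueno~\cite{OU}]\label{OortUeno}
A simple principally polarized abelian threefold over an algebraically closed field is the Jacobian of a smooth curve of genus $3$.
\end{thm}

\begin{thm}[Noot~\cite{Noot}, Masser~\cite{Masser}]\label{Special}
An abelian scheme over an irreducible $\overline{\Q}$-variety has a fiber over some $\overline{\Q}$-point whose endomorphism ring is that of the geometric generic fiber.
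\end{thm}

\begin{thm}[Macintyre~\cite{Mac}, van den Dries~\cite{vdD}]\label{QE}
Every definable subset of $\Q_p^m$ is a Boolean combination of sets of the form $\{x: f(x)\text{ is an $N$-th power}\}$, where $f$ is a polynomial. If the definition uses no parameters, the polynomials can be taken over $\Z$. A surjection that is definable in $\Q_p$ without parameters has a section that is definable without parameters.
\end{thm}

We write $T_pX$ for the Tate module of an abelian variety $X$, and $V_pX=T_pX\otimes\Q_p$. We will use the standard fact~\cite[\S19]{Mumford} that
\begin{equation}\label{saturated}
\Hom(X,X')\otimes\Z_p\longrightarrow\Hom(T_pX,T_pX')
\end{equation}
is injective with torsion-free cokernel. In particular $\Hom(X,X')\otimes\F_p$ embeds in $\Hom(X[p],X'[p])$. The $p$-adic valuation is $v_p$, and ``$0$-definable'' means definable without parameters.

\section{Proof of Theorem 1}

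\begin{proof}
We first choose a parameter space for curves of genus $3$. There are a finite disjoint union $S$ of smooth affine $k$-varieties and a smooth projective family $(D_s)_{s\in S}$ of curves of genus $3$ with the following properties.
\begin{enumerate}
\item Every smooth curve of genus $3$ over $k$ is isomorphic to some $D_s$.
\item The family has a section, which gives Abel--Jacobi maps $j_s:D_s\to J_s$ to the fibers of the relative Jacobian.
\item The $p$-torsion of the relative Jacobian is trivialized, so that $J_s[p]=\F_p^6$.
\item On each component of $S$ there is a polynomial $h(s,x,y)$, monic in $y$, such that $k(D_s)=k(x)[y]/(h(s,x,y))$ for all $s$. In a projective embedding of the relative Jacobian, $j_s$ is given by fixed polynomials in $s,x,y$.
\end{enumerate}
To construct $S$, start from the Hilbert scheme of tricanonical curves, which is of finite type. The data in (2)--(4) exist at the geometric generic point of any subvariety of it. They spread out over a smooth affine variety dominating that subvariety, and Noetherian induction finishes the construction.

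From now on $s$ and $s'$ range over $S(k)$, which is existentially definable in $K$. Let
\[
H(s,s')\subseteq \mathrm{Mat}_6(\F_p)
\]
be the set of maps $J_s[p]\to J_{s'}[p]$ induced by homomorphisms $J_s\to J_{s'}$. For elliptic curves and $K=\C(t)$, the definability of such data at a fixed finite level is the main observation of~\cite{DF,CFTY}. We need the following version.

\begin{prop}\label{level}
For each matrix $M\in\mathrm{Mat}_6(\F_p)$, the set of pairs $(s,s')$ with $M\in H(s,s')$ is existentially definable in $K$.
\end{prop}

\begin{proof}
Choose a prime $d$ that exceeds $p$, twice the genus of $K$, and all the degrees $\deg_y h$. By Riemann--Roch there is $t\in K$ with $[K:k(t)]=d$. Identify $x$ with $t$ and put
\[
R_s=K\otimes_{k(t)}k(D_s)=K[y]/(h(s,t,y)).
\]
The two factors have coprime degrees over $k(t)$, so $R_s$ is a field of degree $d$ over $k(D_s)$. We regard $j_s$ as a point of $J_s(k(D_s))$.

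Let $\Gamma_M\subset (J_s\times J_{s'})[p]$ be the graph of $M$, and let
\[
q:J_s\times J_{s'}\longrightarrow B=(J_s\times J_{s'})/\Gamma_M
\]
be the quotient map. Let $\pi:B\to J_s\times J_{s'}$ be the isogeny with $\pi q=[p]$, and put $\rho=\pr_1\pi$. We claim that
\begin{equation}\label{test}
M\in H(s,s')\iff \rho(b)=j_s\text{ for some }b\in B(R_s).
\end{equation}

Suppose that $\varphi:J_s\to J_{s'}$ induces $M$. The homomorphism $a\mapsto q(a,\varphi a)$ kills $J_s[p]$, so it equals $\theta\circ[p]$ for some $\theta:J_s\to B$. Then $\rho\theta\circ[p]=[p]$, so $\rho\theta$ is the identity. We can take $b=\theta(j_s)$.

Conversely, suppose that $\rho(b)=j_s$. The sum of the $d$ conjugates of $b$ over $k(D_s)$ is a morphism $b':D_s\to B$ with $\rho b'=d\,j_s$. By the Albanese property, $b'=\theta j_s+c$ for a homomorphism $\theta:J_s\to B$ and a constant $c$. Hence $\rho\theta=[d]$. Put $\varphi=\pr_2\pi\theta$. For $a\in J_s[p]$, write $\theta a=q(w)$. Then $q(pw)=0$, so
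\[
(da,\varphi a)=\pi\theta a=pw\in\Gamma_M .
\]
Thus $\varphi$ induces $dM$. Since $d$ is invertible mod $p$, a multiple of $\varphi$ induces $M$. This proves~\eqref{test}.

As $(s,s')$ varies, the varieties $B$ and the maps $\rho$ form an algebraic family of finite type over $S\times S$. In finitely many affine charts, the right side of~\eqref{test} asserts the solvability in $R_s$ of fixed systems of polynomial equations and inequations. Writing the unknowns in the basis of powers of $y$ gives an existential formula over $K$.
\end{proof}

Proposition~\ref{level} sees only $p$-torsion. To reach all powers of $p$, we restrict it to one well-chosen isogeny class. Let $F=\Q(\sqrt{1-4p})$, an imaginary quadratic field in which $p$ splits. Over $\C$ the next proposition is a special case of results of Shimura~\cite{Shimura}, and we include the short proof.

\begin{prop}\label{threefold}
There is a principally polarized abelian threefold $X_0$ over $k$ with $\End(X_0)=\cO_F$.
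\end{prop}

\begin{proof}
By spreading out and Theorem~\ref{Special}, an example over $\C$ gives one over $\overline{\Q}\subseteq k$. So we work over $\C$. Let $\Delta$ be the discriminant of $F$, and give $\C^3$ the Hermitian form
\[
\langle x,y\rangle=x_1\bar y_1+x_2\bar y_2-x_3\bar y_3 .
\]
The alternating form $\psi(x,y)=\Tr_{\C/\R}(\langle x,y\rangle/\sqrt{\Delta})$ is unimodular on $\cO_F^3$. Choose $z_1,z_2$ with $|z_1|^2+|z_2|^2<1$ such that $1,z_1,z_2$ are linearly independent over $\overline{\Q}$. The line $\ell$ spanned by $(z_1,z_2,1)$ is negative, and it lies in no proper subspace defined over $\overline{\Q}$.

Let $I$ be the complex structure that acts by $i$ on $\ell^\perp$ and by $-i$ on $\ell$. It preserves $\psi$, and $\psi(Ix,x)>0$ for $x\neq0$. With this complex structure $\C^3/\cO_F^3$ is a principally polarized abelian threefold on which $\cO_F$ acts.

An endomorphism gives a $\Q$-linear map $u$ of $F^3$ whose real extension commutes with $I$. Write $u=u_1+u_2$, with $u_1$ linear and $u_2$ antilinear over $F$. Both commute with $I$, because $\sqrt\Delta$ does. The line $\ell$ lies in an eigenspace of $u_1$, and eigenspaces are defined over $\overline{\Q}$, so $u_1$ is a scalar in $F$.

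The map $u_2$ sends the plane $\ell^\perp$ into $\ell$, so it is not invertible. Its image is a proper subspace defined over $F$, and therefore does not contain $\ell$. Hence $u_2$ kills $\ell^\perp$. The kernel of $u_2$ is defined over $F$ and $\ell^\perp$ is not, so $u_2=0$. The endomorphism ring is thus an order of $F$ containing $\cO_F$.
\end{proof}

The variety $X_0$ is simple, so $X_0=J_{s_0}$ for some $s_0$ by Theorem~\ref{OortUeno}. Write $\cO_F\otimes\Z_p=\Z_pe\oplus\Z_p\bar e$, where $e$ and $\bar e$ are conjugate idempotents, and put
\[
V=eV_pX_0,\qquad \overline V=\bar eV_pX_0,\qquad L_0=eT_pX_0 .
\]
The Rosati involution is positive, so it is complex conjugation on $F$. It follows that $V$ and $\overline V$ are isotropic for the Weil pairing, and hence dual to each other. Each has dimension $3$, and we identify $V/L_0$ with $(\Q_p/\Z_p)^3$.

Call a lattice $L\subset V$ \emph{normalized} if $L_0\subseteq L$ and $L_0\not\subseteq pL$. Each homothety class contains exactly one normalized lattice. A finite subgroup of $V/L_0$ can be generated by two elements exactly when it does not contain all of the $p$-torsion. So $L\mapsto L/L_0$ identifies the normalized lattices with $\cP_p$.

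Let $\varepsilon\in H(s_0,s_0)$ be the reduction of $e$. Let $\Sigma$ be the set of $s$ such that $H(s_0,s)$ contains a nonzero matrix and $H(s,s)$ contains an idempotent other than $0$ and $1$. For $s,s'\in\Sigma$ define
\[
s\preceq s'\iff M'M\varepsilon\neq0\ \text{ for some }M\in H(s_0,s),\ M'\in H(s,s').
\]
There are only finitely many matrices over $\F_p$, so $\Sigma$ and $\preceq$ are existentially definable by Proposition~\ref{level}.

Let $s\in\Sigma$. There is a nonzero homomorphism $X_0\to J_s$, and it is an isogeny because $X_0$ is simple. We use it to identify $T_pJ_s$ with a lattice $T_s\subset V_pX_0$, and $\End(J_s)$ with an order in $F$. The given idempotent lifts to $\End(J_s)\otimes\Z_p$ by Hensel's lemma, so this ring contains $e$ and $\bar e$. Therefore
\begin{equation}\label{split}
T_s=eT_s\oplus\bar eT_s .
\end{equation}
Let $L_s$ be the normalized lattice homothetic to $eT_s$. Another choice of isogeny changes $T_s$ by an element of $F^\times$, which acts on $V$ as a scalar. So $L_s$ depends only on $s$.

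\begin{prop}\label{order}
The map $s\mapsto L_s$ sends $\Sigma$ onto the set of normalized lattices, and $s\preceq s'$ if and only if $L_s\subseteq L_{s'}$.
\end{prop}

\begin{proof}
Let $L$ be normalized, and let $L^\vee\subset\overline V$ be its dual. The lattice $T=L\oplus L^\vee$ is self-dual for the Weil pairing. Choose $r$ with $T_pX_0\subseteq p^{-r}T$, and let $X$ be the quotient of $X_0$ by the finite group $p^{-r}T/T_pX_0$. Let $\alpha$ be $p^{-r}$ times the quotient map. This quasi-isogeny carries $T$ onto $T_pX$, and it is an isomorphism on the Tate modules at all other primes.

If $\lambda_0$ is the polarization of $X_0$, then $(\alpha^\vee)^{-1}\lambda_0\alpha^{-1}$ gives a perfect pairing on every Tate module of $X$. So it is a principal polarization. As $X$ is simple, Theorem~\ref{OortUeno} shows that $X\cong J_s$ for some $s$. The lattice $T$ is stable under $e$, so $e\in\End(X)\otimes\Z_p$ by~\eqref{saturated}. Thus $s\in\Sigma$ and $L_s=L$.

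Now let $s,s'\in\Sigma$. By~\eqref{saturated}, $\Hom(J_s,J_{s'})\otimes\Z_p$ consists of the elements of $F\otimes\Q_p=\Q_pe\oplus\Q_p\bar e$ that map $T_s$ into $T_{s'}$. By~\eqref{split}, their restrictions to $V$ are exactly the scalars that map $eT_s$ into $eT_{s'}$. The same holds for the pair $(s_0,s)$. After rescaling the lattices, we see that $s\preceq s'$ if and only if there are $a,a'\in\Q_p$ with
\[
aL_0\subseteq L_s,\qquad a'L_s\subseteq L_{s'},\qquad a'aL_0\not\subseteq pL_{s'} .
\]
If $L_s\subseteq L_{s'}$, we can take $a=a'=1$. Conversely, since the lattices are normalized, the first two conditions force $a,a'\in\Z_p$. The third then makes $a'$ a unit, so $L_s\subseteq L_{s'}$.
\end{proof}

By Proposition~\ref{order}, $\preceq$ is a preorder on $\Sigma$ whose associated partial order is $\cP_p$.
\end{proof}

\section{Proof of Theorem 2}

\begin{proof}
Interpretations can be composed. By Theorem~\ref{T1}, it is enough to interpret $\cZ_p$ in $\cP_p$, and then the given structure in $\cZ_p$. The first step is the classical introduction of coordinates in a lattice of subgroups, in the manner of von Staudt, von Neumann~\cite{vN} and Baer~\cite{Baer}. We must check that it is uniform in the level and that it never requires a subgroup with three generators.

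\begin{prop}\label{rings}
The partial order $\cP_p$ interprets $\cZ_p$.
\end{prop}

\begin{proof}
The intersection of two members of $\cP_p$ is their infimum. A member is cyclic exactly when the members below it form a chain. The sum of two cyclic members lies in $\cP_p$ and is their supremum. So these notions are definable, and they are the only ones we use.

Take as parameters the subgroups $U_1,U_2,U_3$ of order $p$ in the three factors of $(\Q_p/\Z_p)^3$, with indices read mod $3$. An \emph{axis of type $i$} is a finite cyclic subgroup containing $U_i$. A sum of axes of distinct types is direct, because the sum of the $U_i$ is direct.

Let $A$ and $B$ be axes of distinct types. We encode a homomorphism $f:A\to B$ by the cyclic group
\[
\Gamma(f)=\{a-f(a):a\in A\}.
\]
A cyclic group $\Gamma$ has this form if and only if $\Gamma\cap B=0$ and $\Gamma+B=A+B$. The homomorphism is an isomorphism if and only if, in addition, $\Gamma\cap A=0$ and $\Gamma+A=A+B$.

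Let $C$ be an axis of the remaining type, and let $g:B\to C$. An element $a-f(a)+b-g(b)$ lies in $A+C$ exactly when $b=f(a)$, so
\begin{equation}\label{compose}
\Gamma(gf)=(\Gamma(f)+\Gamma(g))\cap(A+C).
\end{equation}
Next let $f,f':A\to B$, and let $w:B\to C$ be an isomorphism. Comparing components shows that
\[
\Theta=(\Gamma(f)+C)\cap(\Gamma(wf')+B)=\{a-f(a)-wf'(a):a\in A\}.
\]
This group is cyclic. An element $a-f(a)-wf'(a)+b-w(b)$ lies in $A+B$ exactly when $b=-f'(a)$, so
\begin{equation}\label{add}
\Gamma(f+f')=(\Theta+\Gamma(w))\cap(A+B).
\end{equation}

A \emph{fraction of type $i$} is a tuple $(A,B,u,f)$, where $A$ and $B$ are axes of types $i$ and $i+1$, the map $u:A\to B$ is an isomorphism, and $f:A\to B$ is a homomorphism. If $|A|=p^n$, then $f=ru$ for a unique $r\in\Z/p^n\Z$. We call $(n,r)$ the \emph{value} of the fraction. The fractions of type $1$ form a definable set that maps onto $\cZ_p$. It remains to define equality and the basic relations.

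\emph{Equality.} Say that a fraction $(A,B,u,f)$ is \emph{linked} to a fraction $(B,C,w,g)$ of the next type if $wf=gu$. This is definable by~\eqref{compose}, and it holds exactly when the two values agree. Two fractions $(A,B,u,f)$ and $(A',B',u',f')$ of type $1$ therefore have the same value if and only if they are joined by three links, through fractions on $(B,C)$ and $(C,A')$ for some axis $C$ of type $3$. One further link compares a fraction of type $1$ with any fraction of type $2$.

\emph{Addition.} Three elements of $\cZ_p$ satisfy $z+z'=z''$ if and only if they are the values of fractions $(A,B,u,f)$, $(A,B,u,f')$ and $(A,B,u,f+f')$. This is definable by~\eqref{add}.

\emph{Multiplication.} They satisfy $zz'=z''$ if and only if they are the values of fractions $(A,B,u,f)$, $(B,C,w,g)$ and $(A,B,u,f'')$ with $gf=wf''$. This is definable by~\eqref{compose}.

\emph{Reduction.} An element $z$ reduces to $z'$ if and only if they are the values of fractions $(A,B,u,f)$ and $(A',B',u',f')$ of type $1$ with $A'\subseteq A$, $B'\subseteq B$, $\Gamma(u')\subseteq\Gamma(u)$ and $\Gamma(f')\subseteq\Gamma(f)$.
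\end{proof}

We now view $(n,r)\in\cZ_p$ as the ball $r+p^n\Z_p$. An $m$-tuple from $\cZ_p$ is then a product of balls in $\Z_p^m$, which we call a \emph{box}.

\begin{lem}\label{boxes}
If $Y\subseteq\Z_p^m$ is open and $0$-definable in $\Q_p$, then the set of boxes that meet $Y$ is definable in $\cZ_p$.
\end{lem}

\begin{proof}
By Theorem~\ref{QE} there are nonzero polynomials $f_1,\dots,f_l$ over $\Z$ and an integer $N$ with the following property. Off the hypersurface $\prod f_i=0$, membership in $Y$ depends only on the classes of the $f_i(x)$ in the finite group $\Q_p^\times/(\Q_p^\times)^N$. Represent each class by an integer $c$ with $0\leq v_p(c)<N$. Since $Y$ is open, a box that meets $Y$ does so off the hypersurface. It is therefore enough to define, for fixed representatives $c_1,\dots,c_l$, the boxes containing a point $x$ with
\begin{equation}\label{cosets}
f_i(x)\in c_i(\Q_p^\times)^N\qquad(1\leq i\leq l).
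\end{equation}

Choose $\kappa\geq1$ with $1+p^\kappa\Z_p\subseteq(\Q_p^\times)^N$. We claim that such a point exists if and only if, at some level $n$, there are residues $\bar x$ that reduce to the given box and residues $\bar y_i$ with
\[
f_i(\bar x)=c_i\bar y_i^{\,N}\quad\text{and}\quad p^\kappa f_i(\bar x)\neq0\quad\text{in }\Z/p^n\Z .
\]
If~\eqref{cosets} holds, write $f_i(x)=c_iy_i^N$. Then $y_i\in\Z_p$ because $v_p(c_i)<N$, and we reduce modulo $p^n$ for large $n$. Conversely, for any lifts $x$ and $y_i$ we have $c_iy_i^N/f_i(x)\in1+p^\kappa\Z_p$, which gives~\eqref{cosets}. The displayed condition is first-order in $\cZ_p$.
\end{proof}

Let $\mathfrak M$ be a countable structure interpretable in $\Q_p$ without parameters. After inverting the coordinates that do not lie in $\Z_p$, we may present it by a surjection
\[
\nu:Y_1\sqcup\dots\sqcup Y_l\longrightarrow\mathfrak M,\qquad Y_j\subseteq\Z_p^{m_j},
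\]
where the $Y_j$ and the pullbacks of equality and of the basic relations are $0$-definable. We allow $m_j=0$.

\begin{lem}\label{locallyconstant}
The presentation can be chosen so that each $Y_j$ is open and $\nu$ is locally constant.
\end{lem}

\begin{proof}
Let $Y\subseteq\Z_p^m$ be one of the pieces, with $m\geq1$. Let $Y^\circ$ be the union of the interiors of the fibers of $\nu|_Y$. This set is open and $0$-definable, and $\nu$ is locally constant on it. By Theorem~\ref{QE}, each fiber differs from its interior by a subset of a hypersurface. There are countably many fibers, so $W=Y\setminus Y^\circ$ has empty interior by Baire's theorem.

Since $W$ is $0$-definable, Theorem~\ref{QE} now puts it in a hypersurface defined over $\Z$. After a change of coordinates in $\mathrm{GL}_m(\Z)$, the projection $W\to\Z_p^{m-1}$ has finite fibers of bounded size. By repeatedly removing the image of a $0$-definable section, we split $W$ into finitely many $0$-definable sets on which the projection is injective. Replace $Y$ by $Y^\circ$ and the projections of these sets, and use induction on $m$.
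\end{proof}

Take such a presentation. The pullback under $\nu$ of any relation on $\mathfrak M$ is then open. Call a box in $\Z_p^{m_j}$ \emph{good for $j$} if it meets $Y_j$ and its square does not meet
\[
\{(x,x')\in Y_j^2:\nu(x)\neq\nu(x')\}.
\]
By Lemma~\ref{boxes}, the good boxes are definable in $\cZ_p$. Each determines one element of $\mathfrak M$, and every element arises in this way. A basic relation, or equality, holds between the elements determined by some good boxes if and only if the product of these boxes meets its pullback. This is again definable by Lemma~\ref{boxes}. So $\cZ_p$ interprets $\mathfrak M$.
\end{proof}

\section{Concluding Remarks}

For elliptic curves without complex multiplication, the construction in Section 2 gives the cyclic subgroups of $(\Q_p/\Z_p)^2$. These form a tree, and its chains are essentially the ones used in~\cite{DF}. Threefolds with multiplication by $F$ help for two reasons. The splitting of $p$ allows an arbitrary lattice of rank three to occur inside a principally polarized variety, and three is the first rank in which the identities~\eqref{compose} and~\eqref{add} are available.

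The structures in Theorem~\ref{T2} are all decidable, because $\Q_p$ is~\cite{AK}. Since $\cP_p$ is one of them, Theorem~\ref{T1} alone cannot prove undecidability. We now have two structures inside $\C(t)$: the group $\Z=\End(E)$ of the Example, and the rings $\Z/p^n\Z$. For each fixed $n$ the reduction map from the first to the second is definable. If it were definable uniformly in $n$, then $ab=c$ could be expressed by saying that $ab\equiv c\pmod{p^n}$ for all $n$, and $\C(t)$ would be undecidable. We do not know whether this is possible.

\begin{question}
Is the relation $\{(a,(n,r))\in\End(E)\times\cZ_p: a\equiv r\pmod{p^n}\}$ definable in $\C(t)$?
\end{question}

\end{document}
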